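\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Fully Dynamic $k$-Clustering via Greedy Swaps: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dynamic $k$-clustering asks for $k$ centers that stay close to optimal while weighted points enter and leave a metric space. For the $\ell^p$-norm objective, [Bhattacharya, Costa, Garg, Lattanzi and Parotsidis, FOCS'24] proved that approximation ratio $O(p/\epsilon)$, update time $\tilde O(k^{1+\epsilon}p/\epsilon^3)$ and recourse $\tilde O(k^{\epsilon}/\epsilon)$ can be achieved together. We give a short, self-contained proof of their theorem. It yields the stronger bounds $O(1)$, $\tilde O(k)$ and $\tilde O(1)$ for every $p\ge 1$, against an adaptive adversary. The proof has two parts.

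\medskip
\noindent (I) A deterministic rule labels each center by the value of a ball, and replaces the center of smallest label whenever a much more valuable ball is available. A logarithmic potential bounds the recourse, and a counting argument bounds the cost.

\medskip
\noindent (II) A sampling scheme driven by a binary counter shrinks the input to $\tilde O(k)$ points. One hitting-set argument covers all weights and all $p$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of at most $n$ points in a metric space with distance function $d$, where each point $x$ has a positive weight $w(x)$. Fix an integer $k\in[n]$ and a real $p\geq 1$. The ``cost'' of a set $S$ of ``centers'' is
\[
\cl_p(S,V):=\Big(\sum_{x\in V} w(x)\cdot d(x,S)^p\Big)^{1/p}, \qquad\text{where } d(x,S):=\min_{s\in S} d(x,s).
\]
The goal of $k$-clustering with the $\ell^p$-norm objective is to choose at most $k$ centers from $V$ at minimum cost. We write $\Opt_k(V)$ for this minimum. The case $p=1$ is $k$-median, and the case $p=2$ is $k$-means up to a square root.

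\head{The Dynamic Setting.} An ``update'' adds a weighted point to $V$ or removes one, and a solution $S\subseteq V$ must be available after every update. The ``update time'' of an algorithm is its total running time divided by the number of updates. Its ``recourse'' is the total number of insertions and deletions in $S$, divided by the number of updates. The following result of Bhattacharya, Costa, Garg, Lattanzi and Parotsidis controls both quantities together with the approximation ratio.\footnote{We use $\tilde O(\cdot)$ to suppress factors polylogarithmic in $n$ and in the aspect ratio $\Delta$ (see Section~\ref{sec:prelim}).}

\begin{theorem}[{\cite[Theorem 1.1]{BCGLP24}}]
\label{thm:source}
Let $p\ge 1$ and $0<\epsilon\le 1$. Dynamic $k$-clustering with the $\ell^p$-norm objective admits a randomized $O(p/\epsilon)$-approximation algorithm whose update time is $\tilde O(k^{1+\epsilon}p/\epsilon^3)$ and whose recourse is $\tilde O(k^\epsilon/\epsilon)$.
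\end{theorem}

The original proof has five components. It maintains a hierarchy of nested solutions, refines the swap analysis of local search for $\ell^p$-norms, and proves that a randomized version of the search converges quickly. It then projects the centers back onto $V$ dynamically, and finally it adapts the sparsifier of~\cite{BCLP23}.

Later work improved the bounds for $p\in\{1,2\}$ by adding to this machinery. The algorithm of~\cite{BCF25} drops the hierarchy but keeps the other components, and it brings in robust centers, epochs of instance-dependent length and a double-sided stability lemma. The algorithm of~\cite{Fan26} builds on~\cite{BCF25} in turn. This suggests the following question.

\begin{framed}
\noindent\textbf{Q1:} Does Theorem~\ref{thm:source} have a direct and elementary proof?
\end{framed}

\subsection{Our Contributions}

We answer \textbf{Q1} with a proof of the following statement.

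\begin{theorem}
\label{thm:main}
For every $p\geq 1$, dynamic $k$-clustering with the $\ell^p$-norm objective admits a randomized algorithm with $O(1)$ approximation ratio, $\tilde O(k)$ update time and $O(\log^3(n\Delta))$ recourse. The hidden constants do not depend on $p$. The approximation guarantee holds after any given update with high probability, against an adaptive adversary. The other two bounds hold in every execution.
\end{theorem}

Each of these bounds is at least as good as its counterpart in Theorem~\ref{thm:source}, for every $p$ and $\epsilon$. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:source}, and it also covers the three applications given in~\cite{BCGLP24}.

\begin{corollary}
Dynamic $k$-median, $k$-means and $k$-center each admit a $O(1)$-approximation algorithm with $\tilde O(k)$ update time and $\tilde O(1)$ recourse.
\end{corollary}

\begin{proof}
Take $p=1$ and $p=2$ for the first two problems. For $k$-center, take unit weights and $p=\log_2 n$, so that $\cl_p(S,V)$ is within a factor of $2$ of $\max_{x\in V}d(x,S)$.
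\end{proof}

\begin{table}[h!]
\centering
\begin{tabular}{ccccc}
\toprule
Range of $p$ & Approximation Ratio & Update Time & Recourse & Paper\\
\midrule
$p\ge1$ & $O(p/\epsilon)$ & $\tilde O(k^{1+\epsilon}p/\epsilon^3)$ & $\tilde O(k^\epsilon/\epsilon)$ & \cite{BCGLP24}\\
$p\in\{1,2\}$ & $O(1)$ & $\tilde O(k)$ & $\tilde O(1)$ & \cite{BCF25}\\
$p\in\{1,2\}$ & $O(1)$ & $\tilde O(k)$ & $\tilde O(1)$ & \cite{Fan26}\\
$p\ge1$ & $O(1)$ & $\tilde O(k)$ & $\tilde O(1)$ & \textbf{This paper}\\
\bottomrule
\end{tabular}
\caption{Fully dynamic $k$-clustering in general metrics. The bounds of~\cite{Fan26} are worst-case and are stated for unit weights. All other bounds are amortized.}
\end{table}

Our main contribution is the simplicity of the proof. The clustering algorithm is one deterministic loop (Algorithm~\ref{alg:update}), and its analysis takes about two pages. It needs no hierarchy of solutions, epochs, stability lemma, convergence analysis or dynamic projection. We also prove the sparsification step in full, which~\cite{BCGLP24} partly imports. No result from the clustering literature is used as a black box. We make no attempt to optimize constants or logarithmic factors.

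\head{Related Work.} The study of recourse in clustering began with the insertion-only setting~\cite{LV17,FLNS21}. For $k$-center, a constant approximation with $\tilde O(k)$ update time and even constant recourse is known~\cite{BCFLP25}, also in the worst case against an adaptive adversary~\cite{GS26}. Thus the three special cases in the corollary are not new, and the best recourse bounds known for them are smaller than ours.

\subsection{Our Techniques}

We start from the static greedy algorithm of Mettu and Plaxton~\cite{MP00}, which Dupr\'e la Tour and Saulpic~\cite{DS24} simplified and analyzed for general $p$. It gives a ball of radius $r$ the value $r^p$ times its weight, and it picks a most valuable ball far from the current centers. It then descends through smaller and smaller heavy balls until it reaches a point, which becomes the next center. We take the values and the descent from these papers, along with the plan of charging the cost to balls that the optimal solution misses.

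To make this dynamic, we give up the greedy order. Each center keeps the value of its first ball as a label. If an available ball beats the smallest label by a factor of $2^p$, we swap. The sum of the logarithms of the labels then pays for all swaps, much as level-based potentials pay for recourse in dynamic set cover~\cite{GKKP17}. An update simply discards the centers whose descent it could affect, and there is at most one of these per distance scale. The robust centers of~\cite{FLNS21,BCF25} are also built by a descent, and a similar packing bound is used for them in~\cite{BCF25,Fan26}.

It remains to show that any solution with no available swap is good, however it was reached. We fix a threshold, mark in each descent the last ball whose value reaches the threshold, and observe that an optimal center can be close to only one marked ball. Integrating over the threshold finishes the proof. To our knowledge, the swap rule and this argument are new.

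Our sparsifier is a variant of successive sampling~\cite{MP02}, which was made dynamic in~\cite{BCLP23}. We rebuild it on the binary schedule of~\cite{BS80}. We analyze it through the familiar fact that a random sample hits the nearest neighbors of every point (see, e.g.,~\cite{TZ05}). That fact involves neither the weights nor $p$, so we do not need to split the input into weight classes.

\section{Preliminaries}
\label{sec:prelim}

All points come from a fixed metric space $(\mathcal V,d)$. Distance queries and arithmetic operations on reals, including powers, take constant time. We scale so that all weights, and all distances between distinct points, lie in $[1,\Delta]$. The set $V$ starts empty (an initial input is supplied as insertions), and the algorithm is given an upper bound $n\geq 2$ on $|V|$. The adversary may see all past random choices of the algorithm. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for a constant $c\ge 1$ of our choice. We write $w(A)$ for the total weight of a set $A$, and we allow a ``power of two'' to have a negative exponent.

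Theorem~\ref{thm:main} is a combination of the next two results.

\begin{theorem}
\label{thm:core}
Let $P\subseteq\mathcal V$ be an initially empty weighted set that undergoes updates. Suppose that $P$ always has at most $N$ points, with weights at least $1$ and total weight at most $n\Delta$. A deterministic algorithm maintains a set $S\subseteq P$ of at most $k$ centers with $\cl_p(S,P)\le 205\cdot\Opt_k(P)$, using $\tilde O(N)$ update time and $O(\log^2(n\Delta))$ recourse.
\end{theorem}

\begin{theorem}
\label{thm:sparse}
A randomized algorithm maintains a set $P\subseteq V$ and, implicitly, a surjection $\sigma:V\to P$, where each $y\in P$ is given the weight $w(\sigma^{-1}(y))$. It has the following properties.
\begin{itemize}
\item[(a)] Always $|P|=O(k\log^2 n)$. Any $T$ updates to $V$ take $\tilde O(kT)$ time and cause $O(T\log n)$ updates to $P$, where a change of weight counts as a deletion and an insertion.
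\item[(b)] After any given update, w.h.p., $\gamma:=\big(\sum_{x\in V}w(x)\, d(x,\sigma(x))^p\big)^{1/p}\le 32\cdot\Opt_k(V)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:core} on the set $P$ of Theorem~\ref{thm:sparse}. After each update to $V$, pass on the resulting changes to $P$, deletions first. Then $S\subseteq P\subseteq V$, and the update time and recourse follow from~(a).

The cost is bounded by a standard argument~\cite{GMMO00}. For every nonempty $A\subseteq\mathcal V$ we have $\cl_p(A,P)^p=\sum_{x\in V}w(x)\,d(\sigma(x),A)^p$. Hence Minkowski's inequality gives $|\cl_p(A,V)-\cl_p(A,P)|\le\gamma$. Now move each center of an optimal solution for $V$ to its nearest point of $P$. This at most doubles its distance to any point of $P$, so $\Opt_k(P)\le 2(\Opt_k(V)+\gamma)$. Therefore
\begin{equation}
\label{eq:compose}
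\cl_p(S,V)\;\le\;\cl_p(S,P)+\gamma\;\le\;410\cdot(\Opt_k(V)+\gamma)+\gamma,
\end{equation}
which is $O(1)\cdot\Opt_k(V)$ w.h.p.\ by~(b).
\end{proof}

\subsection{Organization}
We prove Theorem~\ref{thm:core} in Section~\ref{sec:core} and Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. The two sections are independent of each other.

\section{Our Algorithm for Dynamic $k$-Clustering (Theorem~\ref{thm:core})}
\label{sec:core}

In this section $w$ denotes the weights of the points in $P$.

\subsection{Basic Building Blocks}

\noindent\textbf{Balls and Values.} For $x\in P$ and $r\ge0$, let
\[
B(x,r):=\{y\in P: d(x,y)\le r\}\qquad\text{and}\qquad \val(x,r):=r^p\cdot w(B(x,r)).
\]
We call the pair $(x,r)$ a ``ball'' and $\val(x,r)$ its ``value''. The value is nondecreasing in $r$.

\begin{definition}
\label{def:chain}
Let $R$ be a power of two. A \emph{chain} is a sequence of balls $(x_r,r)$, for $r=R,R/2,R/4,\dots$, in which $x_{r/2}$ maximizes $\val(y,r/2)$ over all $y\in B(x_r,3r)$. Its \emph{top ball} is $(x_R,R)$, and its \emph{label} is $\val(x_R,R)$.
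\end{definition}

Once $3r<1$, we have $B(x_r,3r)=\{x_r\}$. So the points $x_r$ are eventually all equal to one point $s$, which we call the ``center'' of the chain. Summing the step lengths $d(x_r,x_{r/2})\le 3r$ gives
\begin{equation}
\label{eq:drift}
d(x_R,x_r)\le 6(R-r)\qquad\text{and}\qquad d(x_r,s)\le 6r .
\end{equation}

\subsection{The Dynamic Algorithm}

The algorithm stores at most $k$ chains, and $S$ is the set of their centers. The following quantities always refer to the chains that are currently stored.
\begin{itemize}
\item $\lambda$ is the smallest label if $k$ chains are stored, and $\lambda:=0$ otherwise.
\item For $x\in P\setminus S$, the radius $\rho(x)$ is $d(x,S)/20$ rounded down to a power of two. (If $S$ is empty, read $d(x,S)$ as $1$.) For $x\in S$, we set $\rho(x):=0$.
\item $v(x):=\val(x,\rho(x))$ is the value ``available'' at $x$.
\end{itemize}

\begin{algorithm}[H]
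\DontPrintSemicolon
Insert $z$ into $P$, or delete $z$ from $P$\;
Discard every chain whose top ball $(x,R)$ satisfies $d(z,x)\le 6R$\label{line:evict}\;
\While{\textup{some $x\in P$ has $v(x)>2^p\cdot\lambda$}}{
  Compute a chain $C$ with top ball $(x,\rho(x))$\;
  If $k$ chains are stored, discard one with the smallest label\;
  Store $C$\;
}
\caption{\textsc{Update}$(z)$}
\label{alg:update}
\end{algorithm}

\begin{lemma}
\label{lem:inv}
The following hold whenever the condition of the \textbf{while} loop is tested.
\begin{itemize}
\item[(P1)] Every stored chain is a chain in the current set $P$, and its label has not changed since it was computed. In particular, $S\subseteq P$.
\item[(P2)] If $(x_r,r)$ and $(x'_r,r)$ are balls of equal radius in two different stored chains, then $d(x_r,x'_r)>12r$. In particular, different chains have different centers.
\end{itemize}
\end{lemma}

\begin{proof}
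The condition on $x_{r/2}$ in Definition~\ref{def:chain} involves only points within distance $3.5r$ of $x_r$. By~\eqref{eq:drift}, these lie within distance $6R$ of $x_R$, and so do the points that determine the label. Hence a chain that survives line~\ref{line:evict} is unaffected by the update. This proves (P1).

Only storing a new chain can violate (P2). Let its top ball be $(x_R,R)$, and let $s'$ be the center of an older chain. The definition of $\rho$ gives $d(x_R,s')\ge 20R$. For any radius $r$ that occurs in both chains, \eqref{eq:drift} now yields
\[
d(x_r,x'_r)\;\ge\; 20R-6(R-r)-6r\;=\;14R\;>\;12r.\qedhere
\]
\end{proof}

\subsection{Analyzing the Recourse and Update Time}

Let $L:=6+\log_2(n\Delta^2)$.

\begin{lemma}
\label{lem:recourse}
Over any $T$ updates, line~\ref{line:evict} discards at most $LT$ chains, and the \textbf{while} loop runs for at most $(L^2+L)\,T$ iterations.
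\end{lemma}

\begin{proof}
The radius of a top ball is a power of two in $[1/32,\Delta]$, so it has at most $L$ possible values. By (P2), an update discards at most one chain for each of these values in line~\ref{line:evict}. This proves the first bound.

Give a chain with label $\mu$ the potential $6+\log_2(\mu^{1/p})$. Since $1/32\le\mu^{1/p}\le n\Delta^2$, this lies in $[1,L]$. Let $\Phi$ be the total potential of the stored chains. Each iteration either just adds a chain, or replaces a chain by one whose label is more than $2^p$ times larger. In both cases $\Phi$ grows by at least $1$. Line~\ref{line:evict} lowers $\Phi$ by at most $L^2T$ in total. Finally, $\Phi$ starts at $0$, and $\Phi\le L|P|\le LT$ whenever the loop condition is tested. The second bound follows.
\end{proof}

Each iteration makes at most two changes to $S$, so the recourse is $O(L^2)=O(\log^2(n\Delta))$.

\head{Data Structures.} Every $x\in P$ keeps two balanced search trees keyed by distance from $x$. One holds $P$, with the total weight of each subtree, and the other holds $S$. They return $\val(x,r)$ and $\rho(x)$ in $\tilde O(1)$ time, and all the trees together can be repaired in $\tilde O(N)$ time after one change to $P$ or $S$. Line~\ref{line:evict} and the loop condition each need one scan over at most $N$ items. A chain reaches its center in $O(L)$ steps, each of which is one scan over $P$. (Only its top ball, label and center need to be kept in memory.) By Lemma~\ref{lem:recourse}, the update time is $\tilde O(N)$.

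\subsection{Analyzing the Approximation Ratio}

Consider the state at the end of an update, when $v(x)\le 2^p\lambda$ for all $x\in P$. If $|S|<k$, then $\lambda=0$, which forces $S=P$, and the cost is zero. So assume that $|S|=k$.

Let $S^\star\subseteq P$ be an optimal solution, and abbreviate $\Opt:=\Opt_k(P)$. We say that $o\in S^\star$ ``covers'' a ball $(x,r)$ if $d(o,x)\le 2r$. Let $\mathcal U$ be the collection of all balls in the stored chains that no point of $S^\star$ covers.

\head{The Plan.} Lemma~\ref{lem:upper} bounds the cost of $S$ in terms of the values available at the optimal centers. Lemma~\ref{lem:lower} shows that the optimal solution pays for the balls in $\mathcal U$. Lemma~\ref{lem:count} connects the two.

\begin{lemma}
\label{lem:upper}
$\cl_p(S,P)^p\le 41^p\cdot\big(\Opt^p+\sum_{o\in S^\star}v(o)\big)$.
\end{lemma}

\begin{proof}
Let $y\in P$, and let $o$ be its nearest point in $S^\star$. Then $d(y,S)\le d(y,o)+40\rho(o)$. This is at most $41\cdot d(y,o)$ if $y\notin B(o,\rho(o))$, and at most $41\cdot \rho(o)$ otherwise. Raise to the power $p$, multiply by $w(y)$ and sum over $y$.
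\end{proof}

\begin{lemma}
\label{lem:lower}
$\sum_{(x,r)\in\mathcal U}\val(x,r)\le 2\cdot\Opt^p$.
\end{lemma}

\begin{proof}
If $(x,r)\in\mathcal U$ and $y\in B(x,r)$, then $d(y,S^\star)>r$. By (P2), a point $y$ lies in at most one ball of $\mathcal U$ of each radius. So, with $r$ ranging over powers of two,
\[
\sum_{(x,r)\in\mathcal U}\val(x,r)\;\le\;\sum_{y\in P}w(y)\sum_{r<d(y,S^\star)}r^p\;\le\;2\sum_{y\in P}w(y)\,d(y,S^\star)^p.\qedhere
\]
\end{proof}

\begin{lemma}[Counting Lemma]
\label{lem:count}
For every $\theta\in(0,\lambda]$,
\[
\big|\{o\in S^\star: v(o)\ge\theta\}\big|\;\le\;\big|\{(x,r)\in\mathcal U:\val(x,r)\ge\theta\}\big|.
\]
\end{lemma}

\begin{proof}
In each of the $k$ chains, ``mark'' the ball of smallest radius whose value is at least $\theta$. Such a ball exists, because the top ball has value at least $\lambda$ and the values tend to $0$ along the chain. If $(x,r)$ is marked, then the next ball in its chain has value less than $\theta$. By Definition~\ref{def:chain} and (P1), this means that
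\begin{equation}
\label{eq:marked}
\val(y,r')<\theta\qquad\text{for all } y\in B(x,3r)\text{ and all } r'\le r/2.
\end{equation}

\emph{If $o\in S^\star$ covers a marked ball $(x,r)$, then $v(o)<\theta$.} Indeed, \eqref{eq:drift} gives $d(o,S)\le 2r+6r$, so $\rho(o)\le r/2$. Now apply~\eqref{eq:marked} with $y=o$.

\emph{No $o\in S^\star$ covers two marked balls.} Suppose that it covers $(x,r)$ and $(x',r')$, where $r'\le r$. Then $d(x,x')\le 2r+2r'$. If $r'=r$, this contradicts (P2). If $r'\le r/2$, then $x'\in B(x,3r)$ and $\val(x',r')\ge\theta$, which contradicts~\eqref{eq:marked}.

Thus at most $|\{o\in S^\star:v(o)<\theta\}|$ of the $k$ marked balls are covered. Since $|S^\star|\le k$, at least $|\{o\in S^\star:v(o)\ge\theta\}|$ marked balls belong to $\mathcal U$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:core}.} Integrating Lemma~\ref{lem:count} over $\theta\in(0,\lambda]$ and applying Lemma~\ref{lem:lower}, we get
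\[
\sum_{o\in S^\star}\min\{v(o),\lambda\}\;\le\;\sum_{(x,r)\in\mathcal U}\val(x,r)\;\le\;2\cdot\Opt^p .
\]
Since $v(o)\le 2^p\lambda$, we have $v(o)\le 2^p\min\{v(o),\lambda\}$. Lemma~\ref{lem:upper} therefore gives
\[
\cl_p(S,P)^p\;\le\;41^p\cdot(1+2^{p+1})\cdot\Opt^p\;\le\;205^p\cdot\Opt^p .
\]
The recourse and update time were bounded above. \qed

\section{Dynamic Sparsification (Theorem~\ref{thm:sparse})}
\label{sec:sparse}

\subsection{The Dynamic Algorithm}

Let $\ell:=\lceil\log_2 n\rceil$ and $m:=\lceil 7(c+2)\,k\ln n\rceil$. Each point of $V$ is either ``free'' or a member of one ``bucket''. Each bucket belongs to one of the ``layers'' $0,\dots,\ell$, and has a fixed ``anchor'' in $\mathcal V$. Layer $i$ is created from the free points as follows.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
Let $U$ be the set of free points. If $|U|\le 3\cdot 2^i$, then \Return\;
Let $Y$ be a set of $m$ independent uniform samples from $U$\;
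Give each $x\in U$ the score $h(x):=w(x)\cdot d(x,Y)^p$\;
Leave free the $3\cdot 2^i$ points with the largest scores, breaking ties arbitrarily\;
Put every other $x\in U$ in the layer-$i$ bucket anchored at its nearest point of $Y$\;
\caption{\textsc{Build}$(i)$}
\label{alg:build}
\end{algorithm}

\head{Handling the $t^{th}$ Update.} An inserted point becomes free. A deleted point leaves its bucket or the set of free points. Next, let $j\le\ell$ be the largest integer such that $2^j$ divides $t$. We dissolve all buckets in layers $0,\dots,j$, which frees their members, and we call \textsc{Build}$(i)$ for $i=j,j-1,\dots,0$.

\head{The Output.} A free point is mapped to itself by $\sigma$. The members of a bucket are all mapped to the current member closest to its anchor $y$, and $P:=\sigma(V)$. For a member $x$ we have $d(x,\sigma(x))\le d(x,y)+d(y,\sigma(x))\le 2d(x,y)$. So, if $h(x)$ is the score that $x$ had when it entered the bucket, then
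\begin{equation}
\label{eq:score}
w(x)\cdot d(x,\sigma(x))^p\le 2^p\cdot h(x).
\end{equation}

\subsection{Analyzing the Recourse and Update Time}

\begin{lemma}
\label{lem:size}
Every call to \textsc{Build}$(i)$ has $|U|\le 7\cdot 2^i$. Hence layer $i$ never contains more than $4\cdot 2^i$ points.
\end{lemma}

\begin{proof}
For $i=\ell$ we have $|U|\le n\le 2^\ell$. For $i<\ell$, consider the latest call to \textsc{Build}$(i+1)$, or the empty initial state if there was no such call. It left at most $6\cdot 2^i$ points free, and it occurred at most $2^i$ updates ago. Every point of $U$ either was free at that moment or has been inserted since.
\end{proof}

Each layer has at most $m$ buckets, and \textsc{Build}$(0)$ leaves at most $3$ points free. Thus $|P|\le m(\ell+1)+3=O(k\log^2n)$.

We store each bucket as a doubly linked list, sorted by distance from the anchor, together with its total weight. Removing a point from a bucket then takes $\tilde O(1)$ time and causes at most two updates to $P$. By Lemma~\ref{lem:size}, dissolving and rebuilding layer $i$ takes $\tilde O(k\cdot2^i)$ time and causes $O(2^i)$ updates to $P$. This happens once in every $2^i$ updates. Summing over the $\ell+1$ layers proves part~(a).

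\subsection{Analyzing the Approximation Ratio}

The next lemma holds for all sets $A$ at once. This is why an adaptive adversary gains nothing from seeing the samples.

\begin{lemma}[Sampling Lemma]
\label{lem:sample}
Consider a call to \textsc{Build}$(i)$ that draws a sample $Y$. Conditioned on the past, the following holds with probability at least $1-n^{-c-1}$. For every nonempty $A\subseteq\mathcal V$ of size at most $k$, at most $2^i$ points $x\in U$ satisfy $d(x,Y)>2\cdot d(x,A)$.
\end{lemma}

\begin{proof}
Let $q:=\lfloor 2^i/k\rfloor+1\le|U|$. For each $x\in U$, fix $q$ points of $U$ nearest to $x$. By Lemma~\ref{lem:size}, $Y$ misses all of them with probability $(1-q/|U|)^m\le e^{-m/(7k)}\le n^{-c-2}$. So with probability at least $1-n^{-c-1}$, every $x\in U$ satisfies
\begin{equation}
\label{eq:hit}
\big|\{y\in U: d(x,y)<d(x,Y)\}\big|\;\le\; q-1\;\le\; 2^i/k .
\end{equation}
Assume this, and take any $A$. Group the points with $d(x,Y)>2d(x,A)$ by their nearest point of $A$. In the group of $o\in A$, let $x$ be the point farthest from $o$. Every $y$ in this group has $d(x,y)\le 2d(x,o)<d(x,Y)$. By~\eqref{eq:hit}, each of the at most $k$ groups has at most $2^i/k$ points.
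\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:sparse}(b).} Fix a time $t$. A nonempty layer $i$ was built at the predetermined time $2^i\lfloor t/2^i\rfloor$. Since $\ell+1\le n$, with probability at least $1-n^{-c}$ the conclusion of Lemma~\ref{lem:sample} holds for the calls that built all the current layers. Assume that it does.

Let $S^\star$ be an optimal solution for the current $V$. Let $a_1\ge a_2\ge\cdots$ be the numbers $w(x)\,d(x,S^\star)^p$ for $x\in V$ in sorted order, followed by zeros. Their sum is $\Opt_k(V)^p$.

Consider a nonempty layer $i$, and let $h_i$ be the largest score of a point in it. The call that built this layer left free $3\cdot2^i$ points, all with scores at least $h_i$. Fewer than $2^i$ of them have since been deleted, and at most $2^i$ of them have $d(x,Y)>2d(x,S^\star)$. Each of the remaining points is in $V$ and satisfies $h_i\le 2^p\,w(x)\,d(x,S^\star)^p$. There are at least $2^i$ such points, so $h_i\le 2^p\,a_{2^i}$.

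Let $H$ be the total score of the points in buckets. Because the sequence is sorted, $2^i a_{2^i}$ is at most twice the sum of the $a_j$ with $2^{i-1}<j\le 2^i$. Together with Lemma~\ref{lem:size}, this gives
\[
H\;\le\;\sum_{i=0}^{\ell}4\cdot2^i\cdot 2^p\,a_{2^i}\;\le\;8\cdot2^p\sum_{j\ge1}a_j\;\le\;16^p\cdot\Opt_k(V)^p .
\]
Free points contribute nothing to $\gamma$, so~\eqref{eq:score} gives $\gamma\le 2H^{1/p}\le 32\cdot\Opt_k(V)$. \qed

\head{Remark.} We can keep track of $H$, and we can compute $\cl_p(S,P)$ from the search trees, within $\tilde O(k)$ update time. By~\eqref{eq:compose} and the last line of the proof above, the number $\cl_p(S,P)+2H^{1/p}$ is at least $\Opt_k(V)$, and w.h.p.\ it is $O(1)\cdot\Opt_k(V)$. For $p=1$, this also recovers the second result of~\cite[Theorem 1.5]{BCGLP24}, on estimating the optimal $k$-median value.

\end{document}
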